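# Optimum Online Transmission Policies for Battery Limited Energy Harvesting Nodes

Claude

*Autonomous unpublished manuscript*

## Abstract

Tutuncuoglu and Yener found the throughput maximizing power allocation of an energy harvesting transmitter with a finite battery, assuming that all energy arrivals are known in advance. In this work that assumption is removed, and the largest fraction of the offline optimum that a causal transmitter can guarantee on every arrival sequence is determined exactly. For any family of strictly concave, sublinear power-rate functions, this fraction is shown to equal the best ratio for a battery that is charged once and has an unknown deadline. An algorithm attaining it is given. No policy does better over long horizons, even with randomization and knowledge of the deadline. The fraction is then computed for every static channel and for the Gaussian channel with any compact set of fading gains. For the static Gaussian channel it is $0.602\ldots$, whatever the battery capacity. Finally, for that channel, a lookahead window of length $w$ is shown to reduce the worst-case relative loss to $\Theta(1/w)$.

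## I. Introduction

A rechargeable transmitter loses throughput if it spends energy too quickly, because its rate is concave in power. It also loses throughput if it spends too slowly, because the battery overflows. Tutuncuoglu and Yener [1] resolved this tradeoff for a transmitter that knows all future harvests, and left online algorithms as an open direction. We ask how much of their optimum can be guaranteed when nothing is known about the future.

The offline theory includes the unlimited battery [2] and fading channels [3]. Online guarantees have mostly relied on a statistical model. For independent and identically distributed (i.i.d.) arrivals of known mean, the fixed fraction policy of [4] achieves half of the optimal long-term throughput, and [5] improves this factor to $1-1/e$. Reference [6] finds the optimal policy with lookahead for Bernoulli arrivals.

For arbitrary arrivals, the completion time can be kept within a factor of two of the optimum with an unlimited battery [7], and not within any constant factor with a finite one [8]. For throughput, [9] shows that the best ratio over $N$ slots with unrestricted fading is $1/N$, and [10] studies the additive rate gap. Reference [11] bounds the regret against a restricted class of policies. To the best of our knowledge, the optimal throughput ratio with a finite battery was not known even for the static Gaussian channel.

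The closest techniques come from online inventory problems. Without replenishment, the ratio for Gaussian channels whose gains vary by a factor $\theta$ is known to be of order $1/\ln\theta$ [12], and an unknown horizon is studied in [13]. The idea of earning exactly a fixed fraction of the running offline optimum, used in Section IV, is due to [14], [15]. With replenishment, optimal ratios are known for linear procurement costs [16] and for an age-of-information objective [17]. Virtual storages that are reset at a battery boundary appear in [16], and dividing a slot among single-inventory algorithms appears in [18]. Reference [19] treats replenishments as new resources and obtains a black-box reduction that is lossless in the limit of large inventories.

In this paper, we give a reduction that is exactly lossless for every battery size and every family of power-rate functions, together with a matching converse (Theorem 1). Its main ingredient is a causal rule that shares the channel among the energy packets without losing any offline throughput. We then evaluate the optimal ratio for static channels (Theorem 2) and Gaussian fading channels (Theorem 3). Theorem 4 connects these results to [1] by finding the order of the loss when only a finite window of future arrivals is known.

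Section II defines the problem and Section III proves the reduction. Section IV computes the ratio, and Section V treats lookahead. Section VI lists numerical values and Section VII concludes.

## II. System Model and Problem Definition

A *power-rate function* is a continuous, strictly increasing, strictly concave $r:[0,\infty)\to[0,\infty)$ with $r(0)=0$ and $r(p)/p\to0$ as $p\to\infty$. We write $r'$ for its right derivative. The transmitter knows a nonempty family $\mathcal R$ of such functions, which are the possible channel states. The static channel of [1] is the case $\mathcal R=\{r\}$.

An *input* consists of:

- a deadline $T>0$;
- finitely many energy packets $E_n\in(0,E_{max}]$, arriving at times $0=s_0<s_1<\dots<T$;
- a channel $t\mapsto r_t\in\mathcal R$ that is piecewise constant with finitely many pieces.

Under a nonnegative integrable power allocation $p$, which need not be bounded, the battery level $b$ decreases at rate $p(t)$ and jumps to $\min\{E_{max},b+E_n\}$ at $s_n$. The battery is empty before $s_0$. The allocation is *feasible* if $b$ stays nonnegative, that is, if for all $0\le u<v\le T$

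$$\int_0^v p\,dt\le\sum_{s_n<v}E_n,\qquad \int_u^v p\,dt\le E_{max}+\sum_{u<s_n<v}E_n. \tag{1}$$

Its throughput is $\int_0^T r_t(p(t))\,dt$. The supremum of the throughput over feasible allocations is denoted by $\mathrm{OPT}$.

A *policy* assigns a feasible allocation to each input, and $\mathrm{ALG}$ denotes its throughput. It is *online* if any two inputs with the same deadline that agree on $[0,t)$ receive allocations that agree almost everywhere on $[0,t)$. It is *deadline-free* if this also holds for inputs with different deadlines. It is *$\alpha$-competitive* if $\mathrm{ALG}\ge\alpha\,\mathrm{OPT}$ on every input.

A randomized policy, judged by its expected throughput, can be replaced by its mean allocation. The mean satisfies (1) and, by concavity, sends at least as much. We therefore consider only deterministic policies. Our problem is

$$\mathbf{P1}:\quad \sup\ \alpha\quad\text{s.t. some online policy is $\alpha$-competitive.}$$

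A *single-charge input of size $e$* has $E_0=e$ and no other arrival. We shall compare P1 with

$$\mathbf{P2}:\quad \sup\ \alpha\quad\text{s.t. some deadline-free policy is $\alpha$-competitive on single-charge inputs of size $e$.}$$

Stretching time by a constant multiplies energies and throughputs by that constant. Hence the value of P2 does not depend on $e$, and a policy for one size gives a policy for every size. We denote this value by $\alpha^*=\alpha^*(\mathcal R)$.

## III. Online Throughput Maximization

We first establish three lemmas on single-charge inputs. We then construct the policy and prove that P1 and P2 have the same value.

### A. Decomposition into single charges

For a price $\pi>0$, let $d(\pi)$ be the unique maximizer of $r(p)-\pi p$. The function $d$ is continuous and nonincreasing, and it is positive exactly for $\pi<r'(0)$. It tends to $\infty$ as $\pi\downarrow0$ and to $0$ as $\pi\uparrow r'(0)$, where $r'(0)$ may be infinite. Integrating $r'$ by level sets gives

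$$r(p)=\int_0^\infty\min\{p,d(\pi)\}\,d\pi. \tag{2}$$

We write $d_t$ for the function belonging to $r_t$. The first lemma is a form of water-filling.

*Lemma 1:* For a single-charge input of size $e$, let $D(\pi)=\int_0^Td_t(\pi)\,dt$. Then $\mathrm{OPT}=\int_0^\infty\min\{e,D(\pi)\}\,d\pi$.

*Proof:* Every feasible $p$ satisfies $\int_0^T\min\{p(t),d_t(\pi)\}\,dt\le\min\{e,D(\pi)\}$. Choose $\pi^*$ with $D(\pi^*)=e$. The allocation $p(t)=d_t(\pi^*)$ gives equality for every $\pi$. Now apply (2). ∎

We next share the channel among the packets. A *time sharing* gives packet $i$ a nondecreasing Lipschitz clock $\tau_i(t)$ that is zero until $s_i$, with $\sum_i\tau_i'\le1$ almost everywhere. On its own clock, packet $i$ sees a single-charge input $I_i$. This input has size $E_i$ and deadline $\tau_i(T)$, and each channel state lasts as long as the clock advanced during that state. A packet that receives no time contributes zero.

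*Lemma 2:* Suppose the battery is unlimited. There is a time sharing, whose restriction to $[0,t]$ depends only on the input on $[0,t)$, such that

$$\sum_i\mathrm{OPT}(I_i)\ge\mathrm{OPT}.$$

*Proof:* For the packets that have arrived by time $t$, define

$$Q_i(\pi,t)=\Big(E_i-\int_0^td_u(\pi)\,d\tau_i(u)\Big)^+,\qquad Q=\sum_iQ_i .$$

We construct the clocks successively on the intervals between arrivals and channel changes. Let such an interval start at $a$, with any arrival at $a$ already counted, and let its channel be $r$. For $0<\pi<r'(0)$, put

$$x_i(\pi)=Q_i(\pi,a)/d(\pi),\qquad X(\pi)=\sum_ix_i(\pi).$$

Each $x_i$ is continuous and nondecreasing, and $X(0^+)=0$.

If $X\equiv0$, all clocks stand still on this interval. Otherwise $X(\pi)\to\infty$ as $\pi\uparrow r'(0)$, since $Q$ is nondecreasing in $\pi$ and $d(\pi)\to0$. For elapsed time $z>0$, choose $\pi_z$ with $X(\pi_z)=z$ and set

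$$\tau_i(a+z)=\tau_i(a)+x_i(\pi_z). \tag{3}$$

Because every $x_i$ is monotone, (3) does not depend on the choice of $\pi_z$. The increments of the clocks are nonnegative and sum to the elapsed time, so this is a time sharing. It is causal by construction.

For $\pi<r'(0)$ we have $Q_i(\pi,a+z)=d(\pi)\,(x_i(\pi)-x_i(\pi_z))^+$. The differences $x_i(\pi)-x_i(\pi_z)$ are either all nonnegative or all nonpositive. Summing over $i$ therefore gives

$$Q(\pi,a+z)=\big(Q(\pi,a)-z\,d(\pi)\big)^+. \tag{4}$$

Equation (4) holds trivially when $\pi\ge r'(0)$ or $X\equiv0$. At an arrival, $Q$ increases by the size of the packet.

Now fix $\pi$ and a feasible $p$. The allocation $\min\{p(t),d_t(\pi)\}$ is feasible and drains its battery at rate at most $d_t(\pi)$. By (4) and induction over the intervals, its battery level is at least $Q(\pi,t)$. Hence

$$\int_0^T\min\{p(t),d_t(\pi)\}\,dt\le\sum_iE_i-Q(\pi,T)=\sum_i\min\Big\{E_i,\int_0^Td_t(\pi)\,d\tau_i(t)\Big\}.$$

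Integrating over $\pi$ and using (2) and Lemma 1 proves the claim. ∎

On a static channel, (3) gives the channel to the packets with the largest ratio $E_i/\tau_i$ and keeps their ratios equal.

The last lemma is a compactness statement. Call a single-charge input *$n$-regular* if $T\le n$ and $\mathrm{OPT}\ge1/n$.

*Lemma 3:* Fix the size $e$ and let $\alpha_n\to\alpha$. Suppose that for every $n$ some deadline-free policy, defined on single-charge inputs with $T\le n$, is $\alpha_n$-competitive on the $n$-regular ones. Then some deadline-free policy is $\alpha$-competitive on all single-charge inputs. In particular, the supremum in P2 is attained.

*Proof:* Fix a free ultrafilter on the positive integers. Any given input is $n$-regular for all large $n$. Let $y_n(t)\in[0,e]$ be the energy that the $n$th policy spends on it by time $t$, and let $y(t)$ be the limit along the ultrafilter.

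The function $y$ is nondecreasing, and its restriction to $[0,t]$ depends only on the input on $[0,t)$. Thus $p=y'$ defines a feasible deadline-free policy.

Take a finite partition of $[0,T]$ that refines the channel pieces, and let $q$ be the step function of difference quotients of $y$. Applying Jensen's inequality to the $n$th policy on each cell and passing to the limit gives

$$\alpha\,\mathrm{OPT}\le\int_0^Tr_t(q(t))\,dt.$$

As the mesh tends to zero, $q\to p$ almost everywhere, while $\int q\le e$. For every $\delta>0$ there is a $C$ such that $r_t(x)\le\delta x+C$ for all $t$ and $x$. Hence the functions $r_t(q(t))$ are uniformly integrable, and their integrals converge to the throughput of $p$. ∎

### B. Optimal online policy

Let $S$ be a single-charge policy attaining $\alpha^*$. Section IV gives $S$ explicitly in the main cases.

***Time Sharing Algorithm, B1***

1) Keep a list of packets, initially containing $E_0$, and advance their clocks by (3).

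2) Run one copy of $S$ for each listed packet on that packet's clock. If copy $i$ chooses the allocation $P_i$, transmit with
$$p(t)=\sum_i\tau_i'(t)\,P_i(\tau_i(t)).$$

3) If an arriving packet fits in the battery, add it to the list.

4) If it causes an overflow, replace the whole list by one new packet of size $E_{max}$ with its clock at zero.

*Theorem 1:* For every family $\mathcal R$ and every finite $E_{max}$, the following hold.

(a) Algorithm B1 is deadline-free and $\alpha^*$-competitive.

(b) For every $\alpha>\alpha^*$ there are $\gamma>0$ and $T_0$ such that, for every $T\ge T_0$ and every online policy, some input with deadline $T$ has $\mathrm{ALG}\le\alpha\,\mathrm{OPT}-\gamma T$.

In particular, the value of P1 is $\alpha^*$.

*Proof:* (a) The clocks and the copies of $S$ are causal and do not use the deadline, so B1 is deadline-free. The battery level always equals the total unspent energy of the listed copies. Each copy spends at most its own packet, so B1 is feasible.

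Split time into phases at the executions of step 4. Concavity, $r_t(0)=0$ and $\sum_i\tau_i'\le1$ give

$$r_t(p(t))\ge\sum_i\tau_i'(t)\,r_t\big(P_i(\tau_i(t))\big).$$

After a change of variables, the throughput in a phase is at least $\alpha^*\sum_i\mathrm{OPT}(I_i)$, with the sum taken over the packets listed in that phase. By Lemma 2, this is at least $\alpha^*$ times the unlimited-battery optimum for those packets on that phase.

Every feasible allocation starts the first phase with $E_0$ and each later phase with at most $E_{max}$. Its restriction to a phase is therefore feasible for this unlimited-battery problem. Summing over the phases proves (a).

(b) Choose $\alpha'\in(\alpha^*,\alpha)$ and $r_0\in\mathcal R$. By Lemma 3 there is an $n$ such that no deadline-free policy is $\alpha'$-competitive on the $n$-regular inputs of size $E_{max}$. Given $T$ and an online policy, we construct $M=\lfloor T/n\rfloor$ consecutive phases, each of length at most $n$.

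Suppose that $j<M$ phases have been fixed. For a single-charge input $J$ of size $E_{max}$ and length at most $n$, form an input with deadline $T$ from these phases, then $J$, then the channel $r_0$ with no further arrivals. The allocation that the policy uses during $J$ defines a deadline-free single-charge policy. Hence there is an $n$-regular $J$ on which it sends less than $\alpha'\,\mathrm{OPT}(J)$. Take this $J$ as the next phase. By causality, later choices do not change the allocation in this phase.

After the last phase the policy sends at most $T\,r_0(E_{max}/T)=o(T)$. Each phase starts with a full battery, so $\mathrm{OPT}$ is at least the sum of the optima of the phases, which is at least $M/n$. Therefore

$$\mathrm{ALG}\le\alpha'\,\mathrm{OPT}+o(T)\le\alpha\,\mathrm{OPT}-(\alpha-\alpha')M/n+o(T).$$

The claim follows with $\gamma=(\alpha-\alpha')/(2n^2)$. ∎

*Remark 1:* Part (a) holds at all deadlines simultaneously. If the offline transmitter can deliver $B$ bits by some time, then B1 has delivered at least $\alpha^*B$ bits by that time.

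*Remark 2:* Part (a) also holds in the slotted model of [4], [5]. If arrivals and channel changes occur only at slot boundaries, the allocation of B1 over a slot is known when the slot begins. Replacing it by its average preserves feasibility and does not reduce the throughput.

## IV. The Optimal Competitive Ratio

By Theorem 1 it remains to solve P2, where we take $e=1$. A deadline-free $\alpha$-competitive policy must send $\alpha$ times the optimum of every prefix of its input. The next lemma identifies when meeting these requirements with equality takes the least energy.

*Lemma 4:* Fix a channel on $[0,T)$. Let $p>0$ have finite throughput, and suppose that $W(t)=1/r_t'(p(t))$ is nonincreasing on $(0,T)$. If an allocation $x$ satisfies

$$\int_0^tr_u(x(u))\,du\ge\int_0^tr_u(p(u))\,du\quad\text{for all }t\le T,$$

then $\int_0^Tx\,dt\ge\int_0^Tp\,dt$.

*Proof:* On the first channel piece $p$ is nonincreasing. For small $\epsilon>0$, replace $p$ by $p(\epsilon)$ on $(0,\epsilon)$. This preserves the hypotheses and makes $W$ bounded. By concavity,

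$$x(t)-p(t)\ge W(t)\,\big[r_t(x(t))-r_t(p(t))\big]. \tag{5}$$

Write $W(t)=\int_0^\infty\mathbf 1\{W(t)>z\}\,dz$. Each set $\{W>z\}$ is an initial interval, so the integral of the right side of (5) is nonnegative. Let $\epsilon\downarrow0$. ∎

### A. Static channels

For $\mathcal R=\{r\}$, the single-charge optimum with deadline $t$ is $g(t)=t\,r(1/t)$. This function is concave with $g(0^+)=0$. Its left derivative $g'(t)=r(1/t)-r'(1/t)/t$ is positive and nonincreasing.

*Theorem 2:* For every power-rate function $r$,

$$\alpha^*(\{r\})=\max\Big\{\alpha\in[0,1]:\ \int_0^\infty r^{-1}\big(\alpha g'(t)\big)\,dt\le1\Big\}. \tag{6}$$

The allocation $r^{-1}(\alpha^*g'(t))$ can be used as $S$ in B1.

*Proof:* The maximum exists by monotone convergence. The allocation $p(t)=r^{-1}(\alpha g'(t))$ sends exactly $\alpha g(t)$ by time $t$, so it is $\alpha$-competitive whenever it is feasible.

Conversely, let a deadline-free policy be $\alpha$-competitive with $0<\alpha\le1$. Since $p$ is positive and nonincreasing, Lemma 4 applies and gives $\int_0^Tp\,dt\le1$ for every $T$. ∎

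For $r(p)=\sqrt p$ the integrand in (6) is a multiple of $1/t$, so no positive ratio is achievable; a related impossibility appears in [13]. The next result shows that knowing the statistics of the arrivals does not improve the constant (6).

*Corollary 1:* For a static channel and $\alpha^*<\alpha\le1$, there is a renewal process of arrivals such that every online policy has $\mathbb E\,\mathrm{ALG}\le\alpha\,\mathbb E\,\mathrm{OPT}$ for all large $T$.

*Proof:* Scale time so that $E_{max}=1$, and let $p(t)=r^{-1}(\alpha g'(t))$. By (6) there are $0<\epsilon<L$ and $\delta>0$ such that $\tilde p=\min\{p,p(\epsilon)\}$ has $\int_0^L\tilde p\,dt=1+\delta$. Put $W=1/r'(\tilde p)$.

Let full packets arrive with i.i.d. gaps $\sigma\in[\epsilon,L]$, where $\Pr(\sigma>t)=W(t)/W(\epsilon)$ for almost every $t\in(0,L)$. By (5), every allocation $x$ of energy at most one satisfies

$$\mathbb E\int_0^\sigma r(x)\,dt\le\mathbb E\int_0^\sigma r(\tilde p)\,dt-\frac{\delta}{W(\epsilon)}\le\alpha\,\mathbb E g(\sigma)-\frac{\delta}{W(\epsilon)}.$$

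Given the past, an online policy follows one such $x$ from each arrival until the next. Let $N$ be the number of arrivals before $T$. Summing over the arrivals and using Wald's identity gives

$$\mathbb E\,\mathrm{ALG}\le\mathbb EN\,\big(\alpha\,\mathbb Eg(\sigma)-\delta/W(\epsilon)\big),\qquad \mathbb E\,\mathrm{OPT}\ge\mathbb EN\,\mathbb Eg(\sigma)-g(L).$$

Since $\mathbb EN\to\infty$, the claim follows. ∎

### B. Gaussian fading channels

Let $\mathcal R=\{\ln(1+hp):h\in H\}$, where $H\subset(0,\infty)$ is nonempty and compact with largest element $\bar h$. For $0<\pi\le\bar h$, let $\eta(\pi)=\min\{h\in H:h\ge\pi\}$. Define

$$\Phi(\alpha)=\alpha\int_0^{\bar h}\frac1{\eta(\pi)}\Big(\frac{\eta(\pi)}{\pi}\,e^{\pi/\eta(\pi)-1}\Big)^{\alpha}d\pi .$$

The expression in parentheses is at least one. Hence $\Phi$ increases continuously and strictly from $0$ to $\infty$ on $[0,1)$.

*Theorem 3:* The optimal ratio $\alpha^*$ is the unique root of $\Phi(\alpha)=1$. In particular, for $H=[h_0,\theta h_0]$ it is the root of

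$$\alpha\ln\theta+\alpha\int_0^1\Big(\frac{e^{x-1}}{x}\Big)^{\alpha}dx=1. \tag{7}$$

*Proof:* Fix $\alpha\in(0,1)$. For gain $h$ we have $d_h(\pi)=(1/\pi-1/h)^+$. Put

$$\psi_h(\pi)=\int_\pi^\infty d_h(u)\,du,\qquad m_h(\pi)=\frac{e^{\alpha\psi_h(\pi)}}{h}.$$

For $\pi\le h$, $\psi_h(\pi)=\ln(h/\pi)-1+\pi/h$. Thus $\Phi(\alpha)=\alpha\int_0^{\bar h}m_{\eta(\pi)}(\pi)\,d\pi$. The function $m_h(\pi)$ is nonincreasing in $\pi$. It is also decreasing in $h$ for $h\ge\pi$, because

$$\partial_h\ln m_h(\pi)=-\frac{1-\alpha}{h}-\frac{\alpha\pi}{h^2}<0.$$

Consider a single-charge input with gain $h(t)$, and let $D(\pi,t)=\int_0^td_{h(u)}(\pi)\,du$. Let $\pi(t)$ be the unique solution of $D(\pi,t)=1$. It is nondecreasing in $t$, and $D(\pi,t)<1$ exactly when $\pi>\pi(t)$. Define the deadline-free allocation

$$p(t)=m_{h(t)}(\pi(t))-\frac1{h(t)}=\alpha\int_{\pi(t)}^\infty m_{h(t)}(\pi)\,d_{h(t)}(\pi)\,d\pi. \tag{8}$$

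Its rate is $\alpha\psi_{h(t)}(\pi(t))$. By Tonelli's theorem and Lemma 1, its throughput is

$$\alpha\int_0^\infty\!\!\int_0^Td_{h(t)}(\pi)\,\mathbf 1\{D(\pi,t)<1\}\,dt\,d\pi=\alpha\int_0^\infty\min\{1,D(\pi,T)\}\,d\pi=\alpha\,\mathrm{OPT}.$$

The same identity holds on every prefix. The energy spent is

$$\int_0^Tp\,dt=\alpha\int_0^{\bar h}\Big[\int_0^Tm_{h(t)}(\pi)\,d_{h(t)}(\pi)\,\mathbf 1\{D(\pi,t)<1\}\,dt\Big]d\pi. \tag{9}$$

Only times with $h(t)\ge\eta(\pi)$ contribute to the bracket, so it is at most $m_{\eta(\pi)}(\pi)$. Hence (9) is at most $\Phi(\alpha)$, and (8) is feasible and $\alpha$-competitive when $\Phi(\alpha)\le1$.

Conversely, suppose that a deadline-free policy is $\alpha$-competitive. Take a finite set $H'=\{h_1<\dots<h_K=\bar h\}\subseteq H$, and present these gains in increasing order, each for a time $L$. On this input $\pi(t)<h(t)$, so $p>0$. The two monotonicity properties of $m$ show that

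$$W(t)=p(t)+1/h(t)=m_{h(t)}(\pi(t))$$

is nonincreasing. By Lemma 4, the energy (9) is at most one.

Let $h_{k-1}<\pi<h_k$, with the convention that the lower limit is $0$ for $k=1$. Then $D(\pi,t)=0$ before the $k$th stage. Once $L\,d_{h_k}(\pi)\ge1$, the bracket in (9) therefore equals $m_{h_k}(\pi)$. Letting $L\to\infty$ and applying Fatou's lemma gives $\Phi_{H'}(\alpha)\le1$, where $\Phi_{H'}$ is $\Phi$ formed with $H'$.

Finally, take $H'=\{\eta(j\bar h/n):1\le j\le n\}$. Its function $\eta_n$ satisfies

$$\eta(\pi)\le\eta_n(\pi)\le\eta\big(\lceil n\pi/\bar h\rceil\,\bar h/n\big).$$

So $\eta_n\to\eta$ at every continuity point of the monotone function $\eta$. Another application of Fatou's lemma gives $\Phi(\alpha)\le1$. Splitting the integral at $h_0$ gives (7). ∎

## V. Throughput Maximization with Lookahead

We now return to the static channel of [1] and supply part of the non-causal information assumed there. A policy has *lookahead* $w$ if inputs with the same deadline that agree on $[0,t+w)$ receive the same allocation on $[0,t)$. Let $\alpha(w)$ be the supremum of the ratios of such policies. Assume that $r$ is twice continuously differentiable on $[0,\infty)$, and put

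$$\kappa=\sup_{p>0}\frac{p\,|r''(p)|}{r(p)},\qquad\kappa_0=\frac{|r''(0)|}{r'(0)}.$$

For $r(p)=\ln(1+hp)$ both constants equal $h$.

We call the offline optimum for a given initial energy and horizon a *plan*. It is unique by strict concavity, and it is computed by Algorithm A1 of [1, Theorem 1]. We use the following properties from [1, Lemmas 2 and 5, Corollaries 1 and 2]:

- A plan is constant between arrivals, causes no overflow, and ends with an empty battery.
- Its power increases only if the battery is empty just before an arrival.
- Its power decreases only if the battery is full just after an arrival.

*Lemma 5:* Let $P$ and $\tilde P$ be the plans from the same initial state for horizons $L$ and $\tilde L\in[L,L+\epsilon]$, where $0<\epsilon<L$. Put $u=P(0)$. If $\tilde P(0)\ne u$, then

$$u\,(1-\epsilon/L)\le\tilde P(t)<u\qquad\text{for }0\le t<\epsilon.$$

*Proof:* Let $Y$ and $\tilde Y$ be the cumulative energies spent. Suppose that $Y(t)=\tilde Y(t)$ for some $t\in(0,L]$. Averaging the two plans on $[0,t)$ is feasible and leaves the same battery level at $t$. By strict concavity, it improves the plan that sends less on $[0,t)$, which is impossible.

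Since $P$ spends all the energy available before $L$, we have $Y(L)\ge\tilde Y(L)$. Hence $Y>\tilde Y$ on $(0,L]$, and $\tilde P(0)<u$.

The battery under $P$ is therefore never full on $(0,L)$. So $P$ is nondecreasing and $Y(L)\ge uL$. The battery under $\tilde P$ first empties at some time $z\in(L,L+\epsilon]$, and $\tilde P$ is nonincreasing on $[0,z)$. For $t<\epsilon$,

$$uL\le Y(L)\le\tilde Y(z)\le u\epsilon+\tilde P(t)(z-\epsilon)\le u\epsilon+\tilde P(t)L. \qquad ∎$$

***Receding Horizon Algorithm, B2***

1) Fix $0<\epsilon<w/2$ and set $t_k=k\epsilon$.

2) At time $t_k$, compute the plan from the current battery level to the horizon $\min\{t_k+w,T\}$.

3) Follow this plan until $\min\{t_{k+1},T\}$.

When $w\ge T$, B2 produces exactly the offline optimum of [1].

*Theorem 4:* For every $w>0$,

$$\alpha(w)\ge\frac1{1+\kappa E_{max}/w}.$$

As $w\to\infty$,

$$\alpha(w)\le1-\Big(\frac{\kappa_0}{25}-o(1)\Big)\frac{E_{max}}{w}.$$

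In particular, $1-\alpha(w)=\Theta(hE_{max}/w)$ for the Gaussian channel as $w\to\infty$.

*Proof:* Let $p$ be the allocation of B2 and $p^*$ the offline optimum, with battery levels $b$ and $b^*$. Neither allocation causes an overflow, and both end with an empty battery. Thus

$$\Delta(t)=b(t)-b^*(t)=\int_0^t(p^*-p)\,du$$

is continuous and vanishes at $0$ and $T$. Concavity and summation by parts give

$$\mathrm{OPT}-\mathrm{ALG}\le\int_0^Tr'(p)\,(p^*-p)\,dt=-\sum_t\big[r'(p(t^+))-r'(p(t^-))\big]\Delta(t), \tag{10}$$

where the sum is over the finitely many jumps of $p$. At each $t_k$ we split the jump into the change prescribed by the old plan, followed by the change from the old plan to the new one.

A change prescribed by a plan contributes at most zero to (10). Indeed, if the power increases, the battery was empty and $\Delta\le0$. If it decreases, the battery is full and $\Delta\ge0$.

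Now suppose that replanning at $t_k$ changes the power from a value $u$. The remainder of the old plan is itself a plan. Its horizon must be $L=w-\epsilon$ and end before $T$, since otherwise the two plans coincide. By Lemma 5, the new power lies in $[v,u)$ throughout $[t_k,t_{k+1})$, where $v=u(1-\epsilon/L)$. As $r(x)/x$ is nonincreasing, the contribution to (10) is at most

$$E_{max}\int_v^u|r''(x)|\,dx\le\kappa E_{max}(u-v)\frac{r(v)}{v}=\frac{\kappa E_{max}}{w-2\epsilon}\,\epsilon\,r(v).$$

B2 sends at least $\epsilon\,r(v)$ during $[t_k,t_{k+1})$. Summing over $k$ gives

$$\mathrm{OPT}\le\Big(1+\frac{\kappa E_{max}}{w-2\epsilon}\Big)\mathrm{ALG}.$$

Letting $\epsilon\downarrow0$ proves the first bound.

For the second bound, write $c=E_{max}$ and $\delta=\kappa_0c/w$. We build an input from phases that start with a full packet, contain no other arrival, and last either $2w$ or $100w$. The energy $\beta c$ that the policy spends in the first $w$ time units of a phase is the same for both lengths. We may therefore choose the length after computing $\beta$. We use the expansion $r(p)=r'(0)\,(p-\kappa_0p^2/2+o(p^2))$.

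If $\beta\le0.3$, choose the length $2w$. The ratio in this phase is at most

$$\frac{w\,r(\beta c/w)+w\,r((1-\beta)c/w)}{2w\,r(c/(2w))}=1-\delta\big(\beta-\tfrac12\big)^2+o(1/w).$$

If $\beta>0.3$, choose the length $100w$. The ratio is then at most

$$\frac{w\,r(\beta c/w)+r'(0)(1-\beta)c}{100w\,r(c/(100w))}=1-\frac\delta2\,(\beta^2-0.01)+o(1/w).$$

Both expressions are at most $1-\delta/25+o(1/w)$, uniformly in $\beta$. Add phases while at least $100w$ time remains, and send no further packet. The final stretch contributes at most $r'(0)c$ to $\mathrm{ALG}$, which is negligible as $T\to\infty$. ∎

## VI. Numerical Results

The integral in (7) equals

$$I(\alpha)=e^{-\alpha}\sum_{k\ge0}\frac{\alpha^k}{k!\,(k+1-\alpha)}.$$

Solving (7) with this series gives the following optimal ratios, rounded to three decimals.

| Gain range $\theta$ | 1 (static) | 2 | 10 | 100 |
|---|---|---|---|---|
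| $\alpha^*$ | 0.602 | 0.475 | 0.286 | 0.175 |

These values depend on neither $E_{max}$ nor $h_0$. Since $I(\alpha)\to1$ as $\alpha\to0$, we have $1/\alpha^*=\ln\theta+1+o(1)$ for large $\theta$. For a channel with only two gains, $\Phi(\alpha)\le2\alpha I(\alpha)$, so $\alpha^*>0.386$ however far apart the gains are.

The static value $0.602$ holds on every arrival sequence and requires no statistics. It is close to the factor $1-1/e\approx0.632$ obtained in [5] for i.i.d. arrivals of known mean. By Theorem 4, a window of length $w=10\,hE_{max}$ raises the guarantee above $0.9$.

## VII. Conclusion

We have determined the exact fraction of the offline throughput that a battery limited energy harvesting transmitter can guarantee without knowledge of the future. Arbitrary harvests and a finite battery cost precisely as much as an unknown deadline costs a node that is charged once. This gives explicit optimal policies and ratios for all static channels and for Gaussian fading.

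Two finer questions are not settled here. Our converse is for long horizons, and the optimal ratio for a given short deadline may be larger. With lookahead we have found the order of the loss, but not its exact value for $0<w<\infty$.

## References

[1] K. Tutuncuoglu and A. Yener, "Optimum transmission policies for battery limited energy harvesting nodes," *IEEE Trans. Wireless Commun.*, vol. 11, no. 3, 2012.

[2] J. Yang and S. Ulukus, "Optimal packet scheduling in an energy harvesting communication system," *IEEE Trans. Commun.*, vol. 60, no. 1, 2012.

[3] O. Ozel, K. Tutuncuoglu, J. Yang, S. Ulukus, and A. Yener, "Transmission with energy harvesting nodes in fading wireless channels: Optimal policies," *IEEE J. Sel. Areas Commun.*, vol. 29, no. 8, 2011.

[4] D. Shaviv and A. Özgür, "Universally near optimal online power control for energy harvesting nodes," *IEEE J. Sel. Areas Commun.*, vol. 34, no. 12, 2016.

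[5] S. Yang and J. Chen, "A maximin optimal online power control policy for energy harvesting communications," *IEEE Trans. Wireless Commun.*, vol. 19, no. 10, 2020.

[6] A. Zibaeenejad, S. Yang, and J. Chen, "On optimal power control for energy harvesting communications with lookahead," arXiv:2103.13797.

[7] R. Vaze, "Competitive ratio analysis of online algorithms to minimize packet transmission time in energy harvesting communication system," in *Proc. IEEE INFOCOM*, 2013.

[8] S. Satpathi, R. Nagda, and R. Vaze, "Optimal offline and competitive online strategies for transmitter-receiver energy harvesting," arXiv:1412.2651.

[9] R. Vaze, R. Garg, and N. Pathak, "Dynamic power allocation for maximizing throughput in energy-harvesting communication system," *IEEE/ACM Trans. Netw.*, 2014.

[10] J. Gómez-Vilardebó and D. Gündüz, "Competitive analysis of energy harvesting wireless communication systems," in *Proc. European Wireless*, 2014.

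[11] K. Asgari and M. J. Neely, "Online constrained control of storage systems via simplex disturbance-action policies," arXiv:2609.07690.

[12] N. Buchbinder, L. Lewin-Eytan, I. Menache, J. Naor, and A. Orda, "Dynamic power allocation under arbitrary varying channels – an online approach," in *Proc. IEEE INFOCOM*, 2009.

[13] S. Balseiro, C. Kroer, and R. Kumar, "Online resource allocation under horizon uncertainty," arXiv:2206.13606.

[14] R. El-Yaniv, A. Fiat, R. M. Karp, and G. Turpin, "Optimal search and one-way trading online algorithms," *Algorithmica*, vol. 30, 2001.

[15] Q. Lin, H. Yi, J. Pang, M. Chen, A. Wierman, M. Honig, and Y. Xiao, "Competitive online optimization under inventory constraints," arXiv:1901.09161.

[16] L. Yang, M. H. Hajiesmaili, R. Sitaraman, A. Wierman, E. Mallada, and W. S. Wong, "Online linear optimization with inventory management constraints," *Proc. ACM Meas. Anal. Comput. Syst.*, vol. 4, no. 1, 2020.

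[17] Q. Lin, J. Su, and M. Chen, "Optimal algorithms for online age-of-information optimization in energy harvesting systems," *IEEE Trans. Netw.*

[18] Q. Lin, Y. Mo, J. Su, and M. Chen, "Competitive online optimization with multiple inventories: A divide-and-conquer approach," arXiv:2202.02975.

[19] S. Kang, Z. Liu, and R. Udwani, "A black-box approach for exogenous replenishment in online resource allocation," arXiv:2507.14812.
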